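# Limiting profiles of the steps formed by temperature jumps during polymer crystallization

Claude

*Autonomous unpublished manuscript*

**Abstract.** A change of crystallization temperature leaves a step on a growing polymer lamella. Simulations of the Sadler-Gilmer model by Doye and Frenkel showed that this step mixes the fixed-point attractor of the new temperature with features inherited from the old crystal. Here we derive the exact probability law of the step in the two-dimensional model and solve it in the limit of small supercooling $\Delta T$. At a fixed ratio of the two supercoolings the profile converges to an elementary curve, and the steps for heating and cooling become mirror images. Their origins are nevertheless opposite. The share of the step height produced by new growth tends to one on heating, but vanishes as $\Delta T^{2/3}$ on cooling. We also obtain the attractor, the distribution of stem lengths, and two-term expansions of the thickness and the logarithm of the growth rate.

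## I. INTRODUCTION

Flexible polymers usually crystallize as thin chain-folded lamellae, whose thickness is set by kinetics and varies roughly as $1/\Delta T$. Lauritzen and Hoffman attributed this to surface nucleation [1], and Sadler and Gilmer (SG) to an entropic barrier [2]. Doye and Frenkel later described thickness selection by a map that gives the mean thickness of a layer in terms of that of its predecessor [3]. Growth carries the crystal to the fixed point of this attractor.

The steps left by temperature changes [4] offer a way to observe the map. Doye and Frenkel tested this idea by simulating the SG model [5]. They found that part of each step follows the attractor. The rest records the rounded edge of the old crystal after cooling, or one of its thickness fluctuations after heating. These results, like the earlier transient calculations that they cite, are numerical. We know of no analytical determination of the profile or of its division into the two parts.

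There is a related theory of reversible copolymerization. Gaspard and Andrieux obtained steady growth as a Markov chain governed by nonlinear self-consistency equations [6]. Rigorous versions exist for finitely many types of unit [7,8]. The steady-state formulae of Section II are the analogue of those results, and their Markov form was already observed by Sadler and Gilmer. They do not by themselves give the profile, because the number of coupled nonlinear equations that matter diverges as $\Delta T\to0$.

In this paper we solve the equations in that limit and extend the solution to temperature jumps. The main results are Theorem 2, which gives the thickness at which old crystal and new growth meet, and Theorem 3, which gives the whole step.

Several ingredients have precedents. The surface free energy and limiting curve that appear below are those of an equilibrium solid-on-solid interface [9]. Airy statistics are known for such an interface pressed against a wall [10]. The SG model has no wall at large thickness, and we show that its kinetics creates one. The idea that saturation acts as an absorbing boundary comes from the theory of fronts [11].

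## II. METHODS

We use the two-dimensional SG model as defined in Refs. 3 and 5. A crystal is a row of stems, one per layer. The outermost stem gains a unit at rate 1, and a new stem of length one is started beside it at rate 1. If it has length $i$ and the stem behind it has length $j$, it loses a unit at rate

$$
k^-(i,j)=\begin{cases}e^{\gamma-h},& i=1,\\ e^{-h},&2\le i\le j,\\ b\equiv e^{\beta-h},& i>j.\end{cases}\tag{1}
$$

Here $\beta=\epsilon/k_BT$, $\gamma=(\epsilon+\epsilon_f)/k_BT$ and $h=2\epsilon\Delta T/k_BTT_m$, with $\Delta T=T_m-T>0$. The contact energy is $\epsilon$. The fold energy $\epsilon_f\ge0$ was zero in Ref. 5. Writing $x_+=\max(x,0)$, the Boltzmann weight of the stem is

$$
K(j,i)=e^{hi-\gamma-\beta(i-j)_+}\quad(i\ge1),\qquad K(j,0)=1 .\tag{2}
$$

The configurations form a tree on which the dynamics is reversible. Let $u_j$ be the probability that a new stem, started on one of length $j$, is never removed. This is the effective conductance to infinity of the corresponding subtree [12]. A row of stems of equal length greater than $\gamma/h$ has finite resistance, so $u_j>0$. Since $K(j,i)$ is nondecreasing in $j$, so is $u_j$, by Rayleigh monotonicity.

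A covered stem cannot change, so we may delete the intervals during which it is temporarily covered. Its length then performs a birth-death walk with rates $1$ and $k^-$. The walk ends either by *removal* at length 0, or by *pinning* under a permanent cover, which occurs at rate $u_i$ at length $i$.

For a walk started from $i$ on a stem of length $j$, let $R(j,i)$ be the probability of removal and $g_j(i,m)$ the mean time spent at $m$. Put $G(j,i)=g_j(1,i)$. Detailed balance and the identity $R(j,i)=g_j(i,1)k^-(1,j)$ give

$$
G(j,i)=K(j,i)R(j,i),\qquad u_j=\sum_iG(j,i)u_i .\tag{3}
$$

The ratio $R(j,i)/R(j,i-1)$ is the probability of ever descending from $i$ to $i-1$. Coupling two walks shows that it is nonincreasing in $j$. Hence $R$ is nonincreasing in both arguments. Also, for $i\ge2$,

$$
\frac1{k^-(i,j)+2}\le\frac{G(j,i)}{G(j,i-1)}\le\frac1{k^-(i,j)} .\tag{4}
$$

Conditioning each stem on not being removed shows that the final lengths form a Markov chain. Its transition probabilities and the attractor are

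$$
P(j,i)=G(j,i)\,u_i/u_j,\qquad A(j)=\sum_i iP(j,i).\tag{5}
$$

Counting the last passage from $i$ to $i+1$ gives

$$
\frac{\sum_{m>i}P(j,m)}{P(j,i)}=\frac{1-R(j,i+1)/R(j,i)}{u_i}.
$$

The right side is nondecreasing in $j$, so $P$ is stochastically monotone. It also shows that $P(j,1)\ge u_1/2$. The chain therefore converges to a unique stationary law $\mu$, the bulk distribution of stem lengths, whose mean we call $\bar l$.

In growth from an inert seed of length $l_0$, the mean total time spent in the configuration $(l_1,\dots,l_n)$ is

$$
u_{l_0}^{-1}\prod_mG(l_{m-1},l_m)=u_{l_n}^{-1}\prod_mP(l_{m-1},l_m).
$$

The process regenerates whenever a stem of length one is pinned. Letting $n\to\infty$ and using the renewal-reward theorem therefore gives the steady state. Its growth rate $V$ and the law $\nu$ of its outermost stem are

$$
V^{-1}=\sum_i\mu_i/u_i,\qquad \nu_i=V\mu_i/u_i,\qquad \nu G=\nu .\tag{6}
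$$

The lengths $X_0,X_1,\dots$ read inwards from the growth face form a Markov chain with initial law $\nu$ and transition probabilities $\tilde P(j,i)=\nu_iG(i,j)/\nu_j$. We do not assume that $\tilde P=P$. The ratio $\Pr(X_k=j)/\mu_j=V\sum_iP^k(j,i)/u_i$ is nonincreasing in $j$, so

$$
\Pr(X_k\ge j)\le\sum_{i\ge j}\mu_i .\tag{7}
$$

Now let a semi-infinite crystal in the steady state at $T_1$ be brought to $T_2$. Labels 1 and 2 refer to these temperatures. The old layers are exposed in turn. Suppose that $N$ of them are removed and the next, which we call the *junction*, is pinned at length $l_0$. The strong Markov property gives

$$
\Pr(N=k,\,l_0=m\mid X)=g^{(2)}_{X_{k+1}}(X_k,m)\,u^{(2)}_m\prod_{r<k}R^{(2)}(X_{r+1},X_r).\tag{8}
$$

We number the final layers from the junction, which is the minimum position of the growth face used in Ref. 5. Then $l_{-n}=X_{N+n}$ for $n\ge1$, while $l_0,l_1,\dots$ is the chain $P^{(2)}$. This specifies the step exactly for all $T_1,T_2<T_m$.

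To describe the limit $h\to0$ we define

$$
\sigma=\gamma+\ln\tanh\frac\beta4,\qquad D=\frac1{4\sinh^2(\beta/4)},\qquad l_c=\frac\sigma h,\qquad w=\Big(\frac Dh\Big)^{1/3}.\tag{9}
$$

We assume that $\sigma>0$ at $T_m$. For $\epsilon_f=0$ this means $k_BT_m/\epsilon<0.820\ldots$, which includes both values simulated in Ref. 5. We also define

$$
W(s)=\sigma+\ln\left[1-\frac{\sinh^2(s_+/2)}{\sinh^2(\beta/4)}\right].\tag{10}
$$

For $0\le x\le\sigma$, let $p(x)\in[0,\beta/2)$ be the solution of $W(p)=x$.

Throughout, $-\omega=-2.338\ldots$ is the first zero of the Airy function Ai, and $\tau=\ln(1/h)$. The letters $c$ and $C$ denote positive constants independent of $h$, which is taken sufficiently small. In limit formulae $\beta$, $\gamma$ and $\sigma$ take their values at $T_m$. "With high probability" means with probability tending to one.

## III. RESULTS

We begin with growth at constant temperature. Put $U=Ku$ and $\tilde U=\nu K$. By Eqs. (3) and (6), the ratios $d_j=u_j/U_j$ and $\tilde d_j=\nu_j/\tilde U_j$ lie in $(0,1]$. Set

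$$
\phi_j=e^{-\beta j/2}U_j,\qquad\tilde\phi_j=e^{(\beta/2-h)j}\tilde U_j,\qquad\theta=e^{-\beta/2}.
$$

Equation (2) gives $\phi_j=\sum_{i\ge1}\theta^{|i-j|}e^{hi-\gamma}d_i\phi_i$. Taking a second difference,

$$
\phi_{j+1}-2\phi_j+\phi_{j-1}=D^{-1}\big(1-d_je^{hj-\sigma}\big)\phi_j,\qquad\phi_0=\theta\phi_1 .\tag{11}
$$

The same equations hold for $\tilde\phi$ and $\tilde d$. All the nonlinearity is now contained in $d$ and $\tilde d$.

Write $t_j=\phi_{j+1}/\phi_j$, $p_j=p(hj)$ and $\kappa_j=D^{-1}e^{hj-\sigma}(1-d_j)\ge0$. For $j\le l_c$, Eq. (11) reads $t_j=2\cosh p_j-1/t_{j-1}+\kappa_j$. Since $t_0=e^{\beta/2}$ and $p_j$ decreases, induction gives

$$
t_j\ge e^{p_j}\ge1\qquad(0\le j\le l_c).\tag{12}
$$

The next two lemmas, proved in the Appendix, show that the nonlinearity sets in abruptly at a length $L$ and acts there as a wall.

**Lemma 1.** There are an integer $L$, with $l_c-C\le L\le C/h$, and constants $1<\Lambda<\lambda<e^{\epsilon/k_BT_m}$ such that the following hold for $k\ge0$.

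(a) For $j\ge L$, $ch\le u_j\le Ch$. For all $j$, $u_{j+k}\le C\Lambda^ku_j$. For $j\le L$, $u_{j-k}\le Ce^{-ck}u_j$.

(b) For all $i,j$, $u_j\le1-R(j,i)\le Cu_{\max(i,j)}/h$. For $i,j\ge L$, $1-R(j,i)\ge c$.

(c) For all $j$, $c\le\nu_{j+1}/\nu_j\le e^h$. For $j\le L$, $\nu_{j+k}\le Ce^{-ck}\nu_j$. Moreover $\nu_{L+k}\le C\lambda^{-k}\nu_L$.

(d) Let $j<L$ and let $Q$ be $P$ or $\tilde P$. Then $Q(j,i)\le Ce^{-c|i-j|}$, and $Q(j-1,j)\ge c$ if $j\geq2$. Both $d_j$ and $\tilde d_j$ are at least $\max(c,\,1-Ce^{-c(L-j)})$.

**Lemma 2.** We have $L=l_c+[\omega+o(1)]w$. The following hold for both $\phi$ and $\tilde\phi$.

(a) For $j\le l_c-1$, $0\le\ln t_j-p_j\le C[e^{-cj}+(l_c-j)^{-1}]$.

(b) Locally uniformly in $y=(j-l_c)/w<\omega$,

$$
\phi_j/\phi_{\lfloor l_c\rfloor}\to\mathrm{Ai}(-y)/\mathrm{Ai}(0),\qquad w(t_j-1)\to-\mathrm{Ai}'(-y)/\mathrm{Ai}(-y).
$$

(c) For $j\le L$, $\phi_j\le C\phi_{\lfloor l_c\rfloor}$.

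**Theorem 1 (constant temperature).** The following hold as $h\to0$.

(a) In the bulk, $y=(l-l_c)/w$ has a limiting density proportional to $\mathrm{Ai}^2(-y)$ on $y<\omega$, and

$$
\bar l=\frac\sigma h+\Big[\frac\omega3+o(1)\Big]w .\tag{13}
$$

(b) The attractor satisfies

$$
A(j)-j\to\frac{\sinh p(x)}{\cosh(\beta/2)-\cosh p(x)}\qquad\text{if }hj\to x\in(0,\sigma),\tag{14}
$$

$$
w\,[A(j)-j]\to-2D\,\frac{\mathrm{Ai}'(-y)}{\mathrm{Ai}(-y)}\qquad\text{if }\frac{j-l_c}{w}\to y<\omega .\tag{15}
$$

(c) The growth rate satisfies

$$
\ln V=-\frac1h\int_0^\sigma\Big[\frac\beta2-p(x)\Big]dx-\Big[\frac{\beta\omega}2+o(1)\Big]w .\tag{16}
$$

(d) Let $Z_n$ be the chain $P$ or $\tilde P$, with $hZ_0\to x_0\in[0,\sigma]$ in probability. Then, in probability and uniformly for bounded $hn$,

$$
hZ_n-W\big(p(x_0)-hn\big)\to0 .\tag{17}
$$

*Proof.* (a) We have $\mu_j\propto d_j\tilde d_je^{hj}\phi_j\tilde\phi_j$. Lemmas 1(d) and 2 give the pointwise limit and a uniform bound up to $L$. Equation (12) gives exponential decay in $y$ for $y\le-1$, where $p_j\ge c/w$. Lemma 1(a,c) gives geometric decay above $L$. Dominated convergence therefore applies to the law and its mean. The standard Airy integral $\langle\omega-y\rangle=2\omega/3$ gives Eq. (13).

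The same estimates, together with $c\le\mu_{j+1}/\mu_j\le C$, give for each $\delta>0$

$$
\mu_{L+k}\le C\lambda^{-k},\qquad\mu\{|hj-\sigma|>\delta\}\le e^{-c(\delta)/h},\qquad\mu_j\ge\frac cw\,e^{-C|j-l_c|}.\tag{18}
$$

(b) By Lemma 1, for $i,j<L$,

$$
P(j,i)=\big[1+O(e^{-c(L-\max(i,j))})\big]\,e^{hi-\gamma}\theta^{|i-j|}\,\phi_i/\phi_j .\tag{19}
$$

The same holds for $\tilde P$ with $\tilde\phi$. By Lemma 1(d), increments larger than $\tau^2$ can be neglected.

If $hj\to x\in(0,\sigma)$, Lemma 2(a) shows that the probability of an increment $k$ tends to $e^{x-\gamma}\theta^{|k|}e^{kp(x)}$. Summing the geometric series gives $\sum_k\theta^{|k|}e^{kp}=e^{\gamma-W(p)}$. The mean increment therefore tends to $-W'(p(x))$, which is Eq. (14).

Near $l_c$, the weights $e^{hj-\gamma}\theta^{|k|}$ are symmetric and tend to a probability law of variance $2D$. Expanding $\phi_{j+k}/\phi_j$ by Lemma 2(b) gives Eq. (15).

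(c) Since $U_j$ increases, $t_j\ge\theta$ for all $j$. With Lemma 2(b,c) this gives $\ln(\phi_{L-1}/\phi_{\lfloor l_c\rfloor})=o(w)$. Summing Lemma 2(a), and using $ch\le u_{L-1}\le Ch$, we find

$$
\ln u_j=-\frac\beta2(L-j)-\frac1h\int_{hj}^\sigma p\,dx+o(w)\qquad(j\le l_c).\tag{20}
$$

Similarly, $\ln\mu_1=-2h^{-1}\int_0^\sigma p\,dx+O(\tau)$. Now use $V=\nu_1u_1/\mu_1$, where $c\le\nu_1\le1$ by Lemma 1(c).

(d) Stop the chain when $hZ_n$ first exceeds $\sigma-\eta$. Until then its mean increment is at least $c(\eta)>0$. To see this, compare the increments $\pm k$ using Eqs. (12) and (19), and use $Q(j,j+1)\ge c$.

The increments have exponential tails, so over $O(1/h)$ steps the martingale part of $hZ_n$ is $O(h^{1/2})$ by Doob's inequality. The rescaled paths are thus tight. Every limit $x(t)$, with $t=hn$, increases strictly and solves $\dot x=-W'(p(x))$ for $0<x<\sigma-\eta$. Since $x=W(p)$, this equation is $\dot p=-1$. This proves Eq. (17) up to the stopping time.

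Afterwards we use the bound $Q^n(j,E)\le\mu(E)/\mu_j$, which holds for any set $E$ because $\mu$ is stationary for both chains. Given $\delta$, take $\eta$ sufficiently small. By Eq. (18), a chain started within $2\eta/h$ of $l_c$ then stays within $\delta/h$ of it for $O(1/h)$ steps, with high probability. ∎

By Lemma 1(c), $hX_0\to0$ in probability. Part (d) with $x_0=0$ therefore also gives the shape of the rounded edge during steady growth. Equation (15) places the fixed point of the attractor at $y=1.019\ldots$, whereas the mean thickness is at $y=0.779\ldots$.

We now turn to temperature jumps. Let $h_1,h_2\to0$ with $h_1/h_2$ bounded above and away from zero. Put $h=\min(h_1,h_2)$ and $u_*=u^{(2)}_{L_1}$. We need one more estimate from the Appendix.

**Lemma 3.** With high probability, $N\le N_0\equiv h^{-C}/u_*$.

**Theorem 2 (the junction).** With high probability,

$$
l_0=\min(L_1,L_2)+O(\tau^2).\tag{21}
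$$

Thus, for a jump in either direction, the junction exceeds the mean thickness at the colder temperature by $[2\omega/3+o(1)]w$, with $w$ evaluated at that temperature.

*Proof.* Let $S_j(n)=\sum_{r=0}^{n-1}1/K(j,r)$ and $J=\max(i,j)$. Pinning can only shorten occupation times, so the Green function of the unpinned walk gives

$$
g_j(i,m)\le K(j,m)\,S_j(\min(i,m))\le Je^{hJ}b^{-(m-J)_+}.
$$

Write $J_k=\max(X_k,X_{k+1})$. Drop the product in Eq. (8), and use Eqs. (7) and (18) and $b>\lambda$. This gives

$$
\Pr(N=k,\,J_k=J,\,l_0=m)\le CJe^{h_2J}\lambda^{-(J-L_1)_+-(m-J)_+}\,u^{(2)}_m .\tag{22}
$$

Suppose first that $L_1>L_2$. Then $u_*\ge ch$, so $N_0\le h^{-C}$. Sum Eq. (22) over $k\le N_0$ and use Lemma 1(a). With high probability,

$$
L_2-C\tau\le l_0\le J_N+C\tau .
$$

With high probability $X_0<L_2$, and no upward increment of $X$ in the first $N_0+1$ steps exceeds $C\tau$. The latter follows from Lemma 1(d) below $L_1$, and from Eqs. (7) and (18) above it. For $J_N$ to exceed $L_2+C'\tau^2$, with $C'$ large, at least $\tau$ layers with $X_k,X_{k+1}\ge L_2$ must then be removed. By Lemma 1(b) this has probability at most $(1-c)^\tau$, which tends to zero.

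Suppose instead that $L_1\le L_2$. Lemma 1(a) gives

$$
u_m^{(2)}\le Cu_*\Lambda^{(m-L_1)_+}e^{-c(L_1-m)_+}.
$$

Put $a=(J-L_1)_++(m-J)_+$. Then $a\ge(m-L_1)_+$, and $a+(L_1-m)_+$ is at least as large as both $|J-L_1|$ and $|m-L_1|$. Since $\Lambda<\lambda$, Eq. (22) becomes

$$
\Pr(N=k,\,J_k=J,\,l_0=m)\le h^{-C}u_*\,e^{-c|J-L_1|-c|m-L_1|}.\tag{23}
$$

Summing over $k\le N_0$ shows that $J_N$ and $l_0$ are both $L_1+O(\tau)$ with high probability. The last assertion of the theorem follows from Lemma 2 and Eq. (13). ∎

**Theorem 3 (the step).** Fix $\rho=\min(h_1,h_2)/\max(h_1,h_2)<1$, and put

$$
s_0=p(\rho\sigma),\qquad\Xi(t)=W(s_0-t_+).\tag{24}
$$

The function $\Xi$ equals $\rho\sigma$ for $t\le0$ and rises to $\sigma$ at $t=s_0$. The following limits hold in probability, uniformly for bounded $h|n|$.

(a) After a temperature decrease,

$$
hl_n-\Xi(-hn)\to0,\qquad hN\to p(0)-s_0 .\tag{25}
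$$

(b) After a temperature increase,

$$
hl_n-\Xi(hn)\to0,\qquad h\ln N\to\int_{\rho\sigma}^{\sigma}\Big[\frac\beta2+p(x)\Big]dx .\tag{26}
$$

*Proof.* (a) Here $h=h_1$. By Theorem 1(d), the old edge satisfies $hX_k-W(p(0)-hk)\to0$. This curve crosses the level $\lim hL_2=\rho\sigma$ at $hk=p(0)-s_0$.

By Lemma 1(a,b), a layer more than $\delta/h$ places before the crossing is pinned with probability at most $e^{-c(\delta)/h}$. Each layer between $\delta/h$ and $2\delta/h$ places after it is pinned, if exposed, with probability at least $c$. This gives the limit of $hN$, and hence the profile for $n<0$.

By Theorem 2, $h_2l_0\to\sigma$. Theorem 1(d) at $T_2$ then shows that the profile is flat for $n\ge0$.

(b) Here $h=h_2$. Theorem 2 gives $hl_0\to\rho\sigma$, and Theorem 1(d) gives the profile for $n\ge0$.

For $n<0$ we first show that $h_1X_{N+1}\to\sigma$. We know that $J_N=L_1+O(\tau)$. It remains to exclude the event that $X_N=L_1+O(\tau)$ while $h_1X_{N+1}<\sigma-\delta$. By Eq. (18) and $\tilde P(i,E)\le\mu(E)/\mu_i$, such a transition has probability at most $e^{-c(\delta)/h}$. By Lemma 1(a,b), the layer is then pinned with probability at most $h^{-C}u_*$. The product, summed over $k\le N_0$, tends to zero.

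By Eq. (8), the event $N=k$ depends on $X$ only through $X_0,\dots,X_{k+1}$. So $X_{N+1},X_{N+2},\dots$ is again the chain $\tilde P^{(1)}$, and Theorem 1(d) shows that its profile is flat.

Finally, Eq. (23) gives $\Pr(N=k)\le h^{-C}u_*$ for every $k$. Together with Lemma 3, this gives $\ln N=-\ln u_*+O(\tau)$ with high probability. Equation (20) completes the proof. ∎

We can now say how much of a step is governed by the attractor at $T_2$. The share of its height produced by new growth is $f=(l_0-\bar l_2)/(\bar l_1-\bar l_2)$. By Eq. (13) and Theorem 2, with high probability both $f$ after cooling and $1-f$ after heating equal

$$
[1+o(1)]\,\frac{2\omega\,w_{\rm cold}}{3\,|\bar l_1-\bar l_2|}
=[1+o(1)]\,\frac{2\omega D^{1/3}}{3\sigma}\,\frac{\rho}{1-\rho}\,h_{\rm cold}^{2/3}.\tag{27}
$$

Theorem 2 also covers small temperature increases, for which $(\bar l_2-\bar l_1)/w$ has a finite limit. If that limit is below $2\omega/3$, the junction stands above both plateaus. If it is above $2\omega/3$, the junction lies between them. This gives a threshold for a lip of the kind seen for the smallest jump in Ref. 5. The lip persists even for $T_1=T_2$, because aligning the crystals at the junction selects a thick fluctuation.

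## IV. DISCUSSION

The steps simulated in Ref. 5 each had two parts. We have shown that at small supercooling, with the ratio of the supercoolings fixed, only one part survives. A heating step follows the thickening branch of the attractor at the final temperature. A cooling step is the old rounded edge, cut off at the new thickness, and the share that follows the new attractor vanishes as $\Delta T^{2/3}$.

The two steps still have the same shape, because the chains $P$ and $\tilde P$ have the same limit. Read from its thin side to its thick side, either step traces the thickening branch of the attractor at the *warmer* temperature. Neither probes the thinning branch on the scale of the lamellar thickness.

The steady-state results have two further consequences. First, the excess of the thickness over $\sigma/h$ diverges as $\Delta T^{-1/3}$. Second, Eq. (16) derives the law $\ln V\simeq-K_g/T\Delta T$, found numerically for this model [2,3], with an explicit $K_g$. As a check, the integral in Eq. (16) tends to $\pi^2/6$ when $\beta\to\infty$. This is also the exponent of $\prod_{j\geq1}(1-e^{-hj})$, the probability of a square edge computed without overhangs in Ref. 3.

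The existing simulations have $w$ of order one and so lie outside the asymptotic regime. For the jump from $0.95\,T_m$ to $0.9\,T_m$ at $k_BT_m/\epsilon=0.5$, Eq. (13) and the left side of Eq. (27) give $f\approx0.54$. This agrees with the roughly midway crossover reported in Ref. 5. However, Eq. (13) gives $\bar l\approx6.2$ at $0.935\,T_m$, where the reported value is about 7. The lip threshold would also wrongly predict a lip on heating from there to $0.95\,T_m$. At such supercoolings the exact law, Eq. (8), should be used.

Our results concern the two-dimensional model, which omits lateral correlations and annealing behind the growth face. They also assume an unlimited supply of old crystal. By Eq. (26) the retreat after heating is exponentially long, so a finite lamella may dissolve before it forms a step. Subject to these qualifications, the mirror symmetry suggests an experimental test with no fitted parameters: compare the upward and downward steps formed between the same two temperatures.

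## APPENDIX

**Proof of Lemma 1.** Without pinning, the walk from 1 reaches $n$ before 0 with probability $1/S_j(n)$. On this event the actual walk is either pinned on the way or arrives at $n$. With $J=\max(i,j)$, monotonicity therefore gives

$$
u_j=1-R(j,1)\le1-R(j,i)\le1-R(J,J)\le S_J(J)\,u_J\le C_0u_J/h .
$$

Define $L$ as the first $j$ with $C_0u_j>h/2$. Then $R(j,i)\ge1/2$ for $i,j<L$. Since $G(j,j)\le1$ by Eq. (3),

$$
e^{-\gamma}\le K(j,j)\le2,\qquad G(j,j)\ge c\qquad(j<L).\tag{A1}
$$

In particular $L\le C/h$.

Put $n=\lfloor l_c\rfloor$ and $r=\lfloor n/2\rfloor$. Since $\sigma<\gamma$, we have $K(j,i)\le1$ for $i\le n$, and so $U_n\le C/h$. Equation (12) gives $U_{j+1}\ge e^{\beta/2}U_j$ for $j\le n$. Hence $u_r\le e^{-c/h}$ and $L>r$. Splitting according to whether the walk reaches $r$, and using $S_j(r)\ge r$, gives

$$
u_j\le ru_r+[1-R(j,r)]/r .
$$

Thus $u_j\le Ch$ for all $j$, and $1-R(L,r)\ge c$. This proves (b) and the first part of (a).

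Raising $j$ by one multiplies $K(j,i)$ by $e^\beta$ if $i>j$, leaves it unchanged otherwise, and does not increase $R$. Therefore

$$
u_{j+1}\le[e^\beta-(e^\beta-1)G(j,j)]\,u_j .
$$

For $j<L$, Eq. (A1) bounds the bracket by a constant $\Lambda<e^{\epsilon/k_BT_m}$. Above $L$ we have $u_j\le Cu_L$. This proves the second part of (a).

For $j<L$ it follows that $U_j\le2u_j+2\sum_kb^{-k}u_{j+k}\le Cu_j$. Hence

$$
U_j-U_{j-1}\ge(1-e^{-\beta})K(j,j)u_j\ge cU_j ,
$$

which proves the third part. If $L<n$, then $che^{\beta(n-L)/2}\le U_n\le Ch(1+n-L)$, so $n-L\le C$.

For (c), apply Eq. (4) to $\nu=\nu G$ and treat the diagonal term separately:

$$
\frac1{b+2}\le\frac{\nu_{i+1}}{\nu_i}\le e^h-(e^h-b^{-1})G(i,i).
$$

The right side is at most $1-c$ for $i<L$.

For $i\ge L$, insert $G(j,m)\ge e^{-h(i-m)}G(j,i)$, valid for $m\le i$, into Eq. (3). By (a),

$$
G(j,i)\le C\Big/\sum_{k=0}^{i-L}e^{-hk}.
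$$

We also have $G(j,i)\le2$ for $i<L$, and $G(j,i)\le b^{j-i}G(j,j)$ for $i>j$. Fix $\lambda$ between $\Lambda$ and $e^{\epsilon/k_BT_m}$. For a sufficiently large constant $M$ and all $j\ge L_+=L+M$,

$$
\sum_iG(j,i)\lambda^{i-j}\le C(M^{-1}+\lambda^{-M/2})\le\tfrac12 .
$$

Expand $\nu=\nu G$ backwards to the last index below $L_+$, which is legitimate because $\tilde P$ is recurrent. Summing the resulting geometric series gives

$$
\sum_{i\ge L_+}\nu_i\lambda^i\le2\sum_{j<L_+\le i}\nu_jG(j,i)\lambda^i\le C\lambda^{L_+}\nu_{L_+}.
$$

This completes (c).

For (d), let $j<L$. Part (c) and $R\ge1/2$ give $\tilde U_j\le C\nu_j$. Hence

$$
\tilde U_{j+1}\ge b^{-1}\tilde U_j+c\,\nu_{j+1}\ge(b^{-1}+c')\tilde U_j .
$$

Together with (a), (c) and Eq. (A1), this bounds both $K(j,i)u_i/u_j$ and $\nu_iK(i,j)/\nu_j$ by $Ce^{-c|i-j|}$. The upper bound on $Q$ follows. Its lower bound follows from $R\ge1/2$ and (c).

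We have already shown that $d_j,\tilde d_j\ge c$. Finally, $1-d_j$ and $1-\tilde d_j$ are averages of $1-R$ with the exponentially decaying weights just bounded. By (a) and (b) they are at most $Ce^{-c(L-j)}$. ∎

**Proof of Lemma 2.** For (a), put $a_j=t_j-e^{p_j}\ge0$. The recursion for $t_j$ gives

$$
a_j\le e^{-2p_j}\big(a_{j-1}+e^{p_{j-1}}-e^{p_j}\big)+\kappa_j .
$$

For $m\le j$ we have $e^{p_{m-1}}-e^{p_m}\le Ch/p_j$. Iterating,

$$
a_j\le Ce^{-cj}+Ch/p_j^2+Ce^{-c(L-j)}.
$$

Since $p_j^2\ge ch(l_c-j)$, part (a) follows.

For (b), take a subsequence along which $(L-l_c)/w\to Y\in[0,\infty]$. Normalize $\phi$ to one at $y=-1$, where $w(t_j-1)$ is bounded by (a). On compact subsets of $y<Y$, the coefficient in Eq. (11), multiplied by $w^2$, tends uniformly to $-y$. Along a further subsequence, $\phi$ and its difference quotient therefore converge to a solution of $\Phi''=-y\Phi$ and its derivative.

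By Eq. (12), $\Phi$ is bounded as $y\to-\infty$, so it is a multiple of $\mathrm{Ai}(-y)$. Since $\Phi\ge0$, we have $Y\le\omega$. The same argument applies to $\tilde\phi$.

Suppose that $Y<\omega$, and fix $M$. For $j\le L+M$, Eq. (11) shows that $s_j=t_j-1$ obeys

$$
s_j\ge s_{j-1}/(1+s_{j-1})-Cw^{-2}.
$$

At $y=Y-\eta$ we have $s_j\ge-B/w$, with $B$ independent of small $\eta$. As long as $s_j\ge-2B/w$, each step lowers $\min(s_j,0)$ by at most $C'w^{-2}$. For small $\eta$ the bound $s_j\ge-2B/w$ therefore persists up to $L+M$. Hence $\phi_{L+M}/\phi_L\ge1-o(1)$.

However, Lemma 1(a) gives $U_{L+M}\le C(1+M)h$ and $U_L\ge ch$. Thus $\phi_{L+M}/\phi_L\le C(1+M)\theta^M$, a contradiction for large $M$. Every subsequence therefore has $Y=\omega$. This proves (b) and the formula for $L$.

For (c), take $j_0$ at $y=2$, where $\phi$ is decreasing by (b). The bound up to $j_0$ follows from (b) and Eq. (12). For $j_0<j\le L$, summing Eq. (11) twice gives

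$$
\phi_j\le\phi_{j_0}+\sum_{j_0<m<j}(L-m)\kappa_m\phi_m .
$$

Since $\sum_{m<L}(L-m)\kappa_m\le C$, Gronwall's inequality completes the proof. ∎

**Proof of Lemma 3.** We work at $T_1$. Choose $L'=L-O(\tau)$ so that $1-R(i,j)$ and $1-\tilde d_j$ are at most $h^3$ for $i,j\le L'$. The positive sequence $\tilde\phi$ increases up to $l_c$. By Eq. (11), its second difference is nonpositive for $l_c+1\le j\le L'$. Therefore $\tilde\phi_j/(L'-j)$ is nondecreasing for $j<L'$.

Put $z=L'-j$. For $1\le k\le z/2$, Eq. (19) gives

$$
\tilde P(j,j+k)\ge(1-Ch^3)\,\frac{z-k}{z+k}\,\tilde P(j,j-k).
$$

By Lemma 1(d), the increment from $j$ thus has mean at least $-C/z$, second moment at least $c$, and exponential tails.

Let $F(j)=\max(L'-j,1)^{-B}$. Taylor's theorem gives

$$
(\tilde PF-F)(j)\ge B\,[c(B+1)-C]\,z^{-B-2}-C(B)\,z^{-B-3}.
$$

For a large constant $B$, this is at least $z^{-B-2}\ge L^{-B-2}$ whenever $z$ exceeds a constant $z_0$. Since $0\le F\le1$, optional stopping shows that $X$ reaches a value of at least $L'-z_0$ in mean time at most $L^{B+2}$, from any starting point.

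Whenever $X_{k+1}\ge L'-z_0$, layer $k$, if exposed, is pinned with probability at least $u^{(2)}_{X_{k+1}}\ge h^Cu_*$, by Lemma 1(a,b). The mean of $N$ is therefore at most $h^{-C}/u_*$. Markov's inequality, with a larger $C$, proves the lemma. ∎
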